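\documentclass[envcountsame,runningheads,a4paper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\tob}{\rightarrow_{\beta}}
\newcommand{\tod}{\rightarrow_{\delta}}
\newcommand{\tobd}{\rightarrow_{\beta\delta}}
\newcommand{\isub}[2]{\{#1{\shortleftarrow}#2\}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\wid}{\mathsf{width}}
\newcommand{\ca}{\mathtt{a}}
\newcommand{\ce}{\mathtt{e}}
\newcommand{\tru}{\mathsf{T}}
\newcommand{\fls}{\mathsf{F}}
\newcommand{\both}{\mathsf{Both}}
\newcommand{\block}{\mathsf{Block}}
\newcommand{\core}{\mathsf{Core}}
\newcommand{\guard}{\triangleright}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\tr}[1]{\llbracket #1\rrbracket}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\cNP}{\mathsf{NP}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Ok}{\mathsf{Ok}}
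\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\Acc}{\mathsf{Acc}}

\title{Optimal Normalization, Approximately}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Normalization theorems say which strategies reach normal forms, but not how many steps they waste. No computable strategy always follows a shortest $\beta$-reduction. We study how close a strategy can get.
Our main result is that it is NP-hard to distinguish terms that normalize in linearly many steps from terms that need exponentially many, whatever redexes are chosen. This holds for simply typed terms, and also for strongly normalizing terms whose normal form is the identity. Hence, unless $\cP=\cNP$, no efficiently implementable strategy, whether weak, head or strong, stays within a polynomial of the shortest reduction. Conversely, if $\cP=\cNP$ then shortest reductions can be found efficiently.
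Undecidability turns out to be a much smaller obstacle than complexity: computable strategies can be optimal up to any unbounded computable factor, though not up to a constant one.
\end{abstract}

\section{Introduction}

A $\lambda$-term can usually be normalized in many ways, of very different lengths. The qualitative side of this freedom is well understood. Accattoli, Faggian, and Guerrieri \cite{AFG} derive, by a single abstract argument, that head, weak call-by-value, leftmost-outermost, and least-level reduction reach their results whenever these exist. One of their motivations is quantitative: the number of leftmost-outermost steps is a \emph{reasonable} cost model, because that strategy can be implemented with polynomial overhead \cite{AD}.

A strategy may be normalizing and reasonable, and still take far too many steps \cite{Acc}. Let $\opt(t)$ be the least number of $\beta$-steps from $t$ to its normal form. A classic theorem of Barendregt, Bergstra, Klop, and Volken says that no computable strategy always achieves $\opt(t)$, see \cite{BBKV} and \cite[Sect.~13.5]{Bar}. That theorem is silent about approximation. It is also silent about strongly normalizing terms, where exhaustive search finds a shortest reduction. So it leaves open the question that matters for the design of strategies:
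\begin{center}
\emph{Can an efficiently implementable strategy stay within a polynomial of $\opt$?}
\end{center}

\paragraph{This paper.} The answer is no, unless $\cP=\cNP$. We prove three theorems.
\begin{enumerate}
\item \emph{An exponential gap} (Theorem~\ref{thm:gap}). For some constants $c,\varepsilon>0$, it is NP-hard to distinguish
\[\opt(t)\le c\,|t| \qquad\text{from}\qquad \opt(t)\ge 2^{|t|^{\varepsilon}},\]
where $|t|$ is the size of $t$. The terms are closed, and can be taken simply typed. Alternatively, they can be taken strongly normalizing with normal form $I=\lambda x.x$, and then the lower bound holds even for reaching a weak head normal form.
\item \emph{Tractable strategies} (Theorem~\ref{thm:tractable}). An evaluation order whose steps can be counted with polynomial overhead is not polynomially close to $\opt$, unless $\cP=\cNP$. The assumption is necessary. If $\cP=\cNP$, shortest reductions can be found in time polynomial in their length and in the sizes of their two ends.
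\item \emph{Computable strategies} (Theorem~\ref{thm:computable}). Let $\alpha$ be computable and non-decreasing. Some computable strategy takes at most $\alpha(\opt(t))\cdot\opt(t)$ steps on every normalizing term if and only if $\alpha$ is unbounded.
\end{enumerate}
The third theorem strengthens the classic one from the factor $1$ to every constant factor. It also shows that undecidability arguments can go no further: they do not even exclude the factor $\log^*$.

\paragraph{Where hardness comes from.} As L\'evy's examples show \cite{Levy}, reducing the body of a function before copying it has a benefit and a price. The work is done only once, but it may duplicate applications $z\,u$ that become redexes after the parameter $z$ is instantiated. We build a body where this trade-off is a combinatorial problem. Contracting certain redexes amounts to selecting inputs of a monotone circuit. Selecting too many inputs from one group, or activating a gate without justification, creates exponentially many applications of $z$. Activating the output allows the rest of the term to be evaluated before the copy, that is, once rather than twice. Nesting the construction makes this factor $2$ exponential.

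\paragraph{Bounding all reductions.} The lower bound must hold for every reduction sequence. Our tool is a factorization property, which separates the steps of a context from the steps of the term plugged in it. A statement about all the reducts of a large term then follows from a few facts about three gadgets.

\paragraph{Related work.} Shortest reductions are known to be computable in restricted settings, such as developments (Khasidashvili, see S{\o}rensen \cite{Sor}) and affine terms (see Dal Lago and Vanoni \cite{DV}). Joy and Rayward-Smith \cite{JR} prove the NP-completeness of a different problem, in which the strategy is fixed and one looks for the fastest equivalent combinator expression. We know of no earlier inapproximability result for $\opt$.

L\'evy's optimality \cite{Levy}, implemented by Lamping \cite{Lam}, counts simultaneous contractions of families of redexes. That count is not a reasonable cost model \cite{AM}. Here we count ordinary $\beta$-steps, as do the results on reasonable strong strategies \cite{AD,ACS,BCD}.

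Our gap is analogous to the theorem of Atserias and M\"uller that short resolution refutations are NP-hard to find \cite{AtM}, although the constructions are different. Starting from light satisfying assignments of monotone circuits is an idea that we borrow from proof complexity \cite{ABMP,AR}; see \cite{DS,GLRZ} for the hardness of that problem. We need a min-max variant with a polynomial gap. We prove it directly, with standard polynomial fingerprints, and only as a tool.

\paragraph{Proofs.} All proofs are in the body of the paper. From the theory of the $\lambda$-calculus we assume confluence, strong normalization of simply typed terms, and, in Sect.~\ref{sect:computable}, $\lambda$-definability and quasi-leftmost normalization.

\section{Hard Choices, Abstractly}
\label{sect:horn}

This section isolates the combinatorial problem. No $\lambda$-term occurs in it.

\begin{definition}[Horn system]
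A \emph{Horn system} is a finite list of \emph{atoms}. The first atoms are \emph{inputs}, and are partitioned into \emph{groups}. The others are \emph{gates}, and the last gate is the \emph{goal}. Every gate $A$ has a non-empty list of \emph{rules} $A\Leftarrow B$, where the \emph{body} $B$ is a set of atoms preceding $A$.

Let $Y$ be a set of inputs. An input is \emph{derivable} if it is in $Y$. A gate is \emph{derivable} if all the atoms in the body of one of its rules are. The set $Y$ is \emph{winning} if the goal is derivable. Its \emph{load} is the largest number of elements that it has in one group.
\end{definition}

\begin{proposition}[Load gap]
\label{prop:horn}
Given a CNF formula $\varphi$ and $K=\max\{2,|\varphi|\}$, one can build in polynomial time a Horn system with the following properties.
\begin{enumerate}
\item \emph{Completeness}: if $\varphi$ is satisfiable, some winning set has load $1$.
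\item \emph{Soundness}: if some winning set has load at most $K$, then $\varphi$ is satisfiable.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\varphi$ has $n\ge1$ variables and at least one clause. Let $\FF$ be a prime field with $2n^2K^2<|\FF|\le 4n^2K^2$. A word $w\in\{0,1\}^i$ assigns the first $i$ variables. Its \emph{fingerprint} at $q\in\FF$ is $w(q)=\sum_{j=1}^{i}w_jq^j$. Two distinct words of the same length $i\le n$ have equal fingerprints at no more than $n$ points.

The inputs are $\In_i(q,u)$ for $1\le i\le n$ and $q,u\in\FF$, with one group for each pair $(i,q)$. The rules follow. They range over $p,q,x,u\in\FF$, $1\le i\le n$, $b\in\{0,1\}$, and the clauses $\gamma$ of $\varphi$, with $x'=x+bp^i$ and $u'=u+bq^i$.
\[
\begin{array}{rcl}
\Val^p_0(0;q,0)&\Leftarrow&\emptyset\\[2pt]
\Ok^p_i(x,b;q)&\Leftarrow&\{\Val^p_{i-1}(x;q,u),\ \In_i(q,u')\}\\[2pt]
\Ext^p_i(x,b)&\Leftarrow&\{\Ok^p_i(x,b;q)\mid q\in\FF\}\\[2pt]
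\Val^p_i(x';q,u')&\Leftarrow&\{\Ext^p_i(x,b),\ \Val^p_{i-1}(x;q,u)\}\\[2pt]
\Sat^p_i(x';\gamma)&\Leftarrow&\{\Ext^p_i(x,b)\}\quad\text{if giving variable $i$ the value $b$ satisfies $\gamma$}\\[2pt]
\Sat^p_i(x';\gamma)&\Leftarrow&\{\Ext^p_i(x,b),\ \Sat^p_{i-1}(x;\gamma)\}\\[2pt]
\Acc^p&\Leftarrow&\{\Sat^p_n(x;\gamma)\mid \gamma\text{ a clause}\}\\[2pt]
\mathsf{Goal}&\Leftarrow&\{\Acc^p\mid p\in\FF\}.
\end{array}
\]
Gates are ordered by their subscript and then as displayed, with the gates $\Acc^p$ and $\mathsf{Goal}$ last. To make all rule lists non-empty, we give each gate one more rule, whose body is a whole group. These rules never apply when the load is at most $K$.

\emph{Completeness.} Let $w$ satisfy $\varphi$, and let $w^i$ be its prefix of length $i$. Let $Y$ consist of all the inputs $\In_i(q,w^i(q))$. Its load is $1$. By induction on $i$, for all $p,q$ the gates $\Ext^p_i(w^{i-1}(p),w_i)$ and $\Val^p_i(w^i(p);q,w^i(q))$ are derivable. So is $\Sat^p_i(w^i(p);\gamma)$, whenever $w^i$ makes a literal of $\gamma$ true. Hence the goal is derivable.

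\emph{Soundness.} Let $Y$ be winning, of load at most $K$. Let $W_0$ contain only the empty word, and let
\[W_i=\{w\in W_{i-1}\{0,1\}\mid \In_i(q,w(q))\in Y\text{ for all }q\in\FF\}.\]
We have $|W_i|\le K$, by induction on $i$. Indeed, there are at most $2K$ candidates in $W_{i-1}\{0,1\}$. As $n\binom{2K}{2}<|\FF|$, their fingerprints at some point $q$ are pairwise distinct. The words of $W_i$ then give distinct elements of $Y$ in the group $(i,q)$.

As $n^2\binom{K}{2}<|\FF|$, there is a point $p$ such that $w\mapsto w(p)$ is injective on each $W_i$. For this $p$, the following hold by induction on $i$.
\begin{itemize}
\item If $\Val^p_i(x;q,u)$ is derivable, some $w\in W_i$ has $w(p)=x$ and $w(q)=u$.
\item If $\Ext^p_i(x,b)$ is derivable, some $w\in W_{i-1}$ has $w(p)=x$ and $wb\in W_i$.
\item If $\Sat^p_i(x;\gamma)$ is derivable, some $w\in W_i$ has $w(p)=x$ and makes a literal of $\gamma$ true.
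\end{itemize}
Consider the second claim. For every $q$, the gate $\Ok^p_i(x,b;q)$ provides a word $w\in W_{i-1}$ with $w(p)=x$ and $\In_i(q,(wb)(q))\in Y$. By injectivity, $w$ does not depend on $q$, so $wb\in W_i$. The other two claims follow from the rules, because by injectivity the two premises of a rule refer to the same word of $W_{i-1}$.

Finally, $\Acc^p$ is derivable. So, for some $x$, every clause is satisfied by a word $w\in W_n$ with $w(p)=x$. There is only one such word, and it satisfies $\varphi$. \qed
\end{proof}

\section{The $\lambda$-Calculus with Signals}
\label{sect:signals}

Pure terms are given by $t,u::=x\mid\lambda x.t\mid t\,u$, and $\tob$ contracts one redex $(\lambda x.t)u$ to $t\isub xu$, anywhere in a term. The size $|t|$ is the number of nodes of $t$. The \emph{reducts} of $t$ are the terms $u$ such that $t\tob^*u$. It is convenient to build the hard terms in an annotated simply typed calculus. The annotations are removed at the end of this section.

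\paragraph{Syntax.} Types are given by $\sigma,\tau::=o\mid\sigma\to\tau\mid\sigma\rightsquigarrow\tau$. Besides ordinary variables there are variables called \emph{signals}, whose types have the form $\tau\to\tau$. We add the following constructs to the simply typed calculus over ordinary variables.
\begin{itemize}
\item \emph{Constants} $\ca$ and $\ce$, of type $o$.
\item \emph{Products} $t\cdot u$, of type $o$, where $t$ and $u$ have type $o$. A product is not an application.
\item \emph{Holes} $\Box\langle v_1,\dots,v_k\rangle$, of type $o$, where each \emph{parameter} $v_i$ is a signal or $I$.
\item \emph{Signal abstractions} $\lambda s.t$, of type $\sigma\rightsquigarrow\tau$, where the signal $s$ has type $\sigma$ and $t$ has type $\tau$. A term of type $\sigma\rightsquigarrow\tau$ can only be applied to $I$, giving a term of type $\tau$.
\end{itemize}
Reduction is plain $\beta$. It preserves types, and it only ever substitutes $I$ for a signal. Reading $\rightsquigarrow$ as $\to$, and reading constants, products, and holes as free variables applied to their arguments, we get simply typed terms with the same $\beta$-steps. Thus reduction is confluent and strongly normalizing. \emph{A term of type $o$ is never an abstraction.}

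A \emph{program} is a term of type $o$ whose free variables are all signals. An \emph{instance} of a program $t$ replaces some of its free signals by $I$, and $\cl t$ replaces all of them. A closed normal program is a tree of products, with constants and holes at the leaves. It contains no application.

\subsection{Counting steps}

Let $\omega$ be an occurrence of a constant or of a hole in a program $t$. Its \emph{multiplicity} $\mu_t(\omega)$ is the number of its descendants in the normal form of $\cl t$. This does not depend on the reduction, as one sees by colouring $\omega$ and using confluence.

An occurrence of a constant is \emph{pending} if it is the argument of an application, and \emph{ready} if that application is a redex. Let $\wid(t)$ be the number of pending occurrences of $\ce$ in $t$ that have positive multiplicity.

\begin{proposition}[Counting]
\label{prop:count}
Let $t_0\tob\dots\tob t_L$ be a sequence from a closed program to its normal form.
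\begin{enumerate}
\item \emph{By width}: $L\ge\wid(t_i)$ for every $i$.
\item \emph{By multiplicity}: suppose that every occurrence of $\ca$ in $t_0$ is pending, and that every ready occurrence of $\ca$ in every $t_i$ has multiplicity at most $1$. Then $L$ is at least the number of occurrences of $\ca$ in $t_L$.
\end{enumerate}
\end{proposition}

\begin{proof}
After one step, the descendants of a pending occurrence are still pending, unless it was the argument of the contracted redex. Nothing is pending in $t_L$. So, if an occurrence $\omega$ in $t_L$ has a pending ancestor in $t_i$, then some step $t_j\tob t_{j+1}$ with $j\ge i$ has the ancestor of $\omega$ in $t_j$ as its argument. Charge $\omega$ to one such step.

For Point 1, pick one descendant in $t_L$ of each occurrence counted by $\wid(t_i)$. They are charged to distinct steps, because the argument of a step has only one ancestor in $t_i$. For Point 2, take $i=0$. At most one occurrence of $\ca$ is charged to each step, by the hypothesis on multiplicities. \qed
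\end{proof}

\subsection{Factorization through a hole}

Let $R$ be a program without holes, with free signals among $s_1,\dots,s_k$. Let $D$ be a program whose holes have $k$ parameters, of the types of $s_1,\dots,s_k$. For an occurrence $h=\Box\langle v_1,\dots,v_k\rangle$ in $D$, let $R_h$ be $R$ with each $s_i$ replaced by $v_i$. We write $D[R]$ for $D$ with each $h$ replaced by $R_h$. More generally, a \emph{filling} of $D$ replaces each $h$ by some reduct $t_h$ of $R_h$. In both cases, the binders of $D$ keep binding the parameters.

\begin{proposition}[Hole factorization]
\label{prop:fact}
Let $C[R]\tob^*t$.
\begin{enumerate}
\item \emph{Factorization}: $t$ is a filling of a reduct $D$ of $C$.
\item \emph{Multiplicities}: let $\omega$ be an occurrence of a constant in $t$. If $\omega$ is in $D$, then $\mu_t(\omega)=\mu_D(\omega)$. If $\omega$ is in $t_h$, then $\mu_t(\omega)=\mu_D(h)\,\mu_{t_h}(\omega)$.
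\item \emph{Width}: $\wid(t)\ge\wid(D)$, and $\wid(t)\ge\wid(t_h)$ if $\mu_D(h)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\begin{enumerate}
\item By induction on the length of the sequence. Let $t$ be a filling of $D$, and let $t\tob t'$. If the redex is inside some $t_h$, then $t'$ is again a filling of $D$. Otherwise its application node is in $D$. So is its abstraction, because the terms $t_h$ have type $o$. Contract the same redex in $D$, obtaining $D'$. There are two cases.
\begin{itemize}
\item \emph{Ordinary variable}: it occurs free in no $t_h$. These terms are just copied or erased along with their holes.
\item \emph{Signal $s$}: it is replaced by $I$, both in the parameters and in the terms $t_h$. From $R_h\tob^*t_h$ we get $R_h\isub sI\tob^*t_h\isub sI$.
\end{itemize}
In both cases $t'$ is a filling of $D'$.
\item Normalize $\cl D$, and perform the same steps in $\cl t$. Each $h$ has $\mu_D(h)$ descendants, and all their parameters are $I$. The free signals of $t_h$ are parameters of $h$, so these descendants are filled with $\cl{t_h}$. It remains to normalize these disjoint closed subterms.
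\item This follows from Point 2, since an occurrence that is pending in $D$ or in $t_h$ is pending in $t$. \qed
\end{enumerate}
\end{proof}

\subsection{Back to pure terms}

Let $t$ be a closed program without holes. We translate it in two ways. The first translation replaces each product $u\cdot u'$ by $g\,u\,u'$, and abstracts over $g$, $\ca$, and $\ce$. It gives a closed simply typed term $t^\circ$ with $\opt(t^\circ)=\opt(t)$.

The second translation, $\tr t$, replaces products by applications and constants by $I$. It introduces new redexes. They correspond to the rule
\[\kappa\cdot u\ \tod\ u\qquad(\kappa\in\{\ca,\ce\}),\]
applied anywhere in a term. We write $\tobd$ for $\tob\cup\tod$.

\begin{proposition}[Collapse]
\label{prop:collapse}
Let $t$ be a closed program without holes.
\begin{enumerate}
\item \emph{Upper bounds}: if $t\tobd^k\kappa$ for a constant $\kappa$, then $\tr t\tob^kI$.
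\item \emph{Lower bounds}: if $\tr t$ reaches an abstraction in $k$ steps, then $\opt(t)\le k$.
\item \emph{Termination}: $\tr t$ is strongly normalizing, with normal form $I$.
\end{enumerate}
\end{proposition}

\begin{proof}
By typing, the function part of an application is never a constant, and the left part of a product is never an abstraction. Hence the $\beta$-steps from $\tr t$ are exactly the translations of the $\beta\delta$-steps from $t$. This gives Point 1.

A $\delta$-step acts on a subterm of type $o$, so it creates no $\beta$-redex. A $\beta$-step that follows it can be performed first, after which we contract the copies of the $\delta$-redex. Thus $\tod\tob\ \subseteq\ \tob\tod^*$, and by induction $\tod^*\tob\ \subseteq\ \tob\tod^*$. It follows that every $\beta\delta$-sequence factorizes as $\tob^j\tod^*$, where $j$ is its number of $\beta$-steps.

For Point 2, a program whose translation is an abstraction is a constant. So $t\tob^ju\tod^*\kappa$ with $j\le k$. Since $\delta$ erases no application, $u$ is $\beta$-normal.

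For Point 3, the $\beta$-sequences from $t$ have bounded length, and $\delta$ decreases the size. By the factorization above, $t$ has no infinite $\beta\delta$-sequence. Its $\beta$-normal form is a tree of constants, which $\delta$-reduces to a constant. \qed
\end{proof}

\section{Hard Choices, Concretely}
\label{sect:gadgets}

Fix a Horn system and $K\ge2$. We turn them into a closed program. We say that a signal is \emph{on}, in an instance or in an occurrence of a hole, if it has been replaced there by $I$. Otherwise it is \emph{off}. We refer to parameters by their original names, ignoring the renaming of bound signals.

\paragraph{Blocks.} Let $z$ be a signal of type $o\to o$. Let $S=s_1,\dots,s_m$ be a list of other signals, and let $c_1,\dots,c_m$ be ordinary variables of type $o$. Define
\[d_j=(z\,\ce)\cdot c_1\cdots c_{j-1}\quad(1\le j\le m+1),\qquad d=d_{m+1},\]
with products associated to the left. We set $\block_S[u]=L_1$, where
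\[L_j=(\lambda c_j.\lambda s_j.L_{j+1})\,d_j\,I\quad(1\le j\le m),\qquad L_{m+1}=u.\]
We call the part of $L_j$ around $L_{j+1}$ the $j$-th \emph{frame}. To turn $s_j$ on, one must first inline the definition $d_j$. Each inlining doubles the number of applications $z\,\ce$ in $d$.

\begin{lemma}[Inlining]
\label{l:inline}
Let $u$ be $d\cdot h$ or $b\,h\,d$, where $b$ is a variable and $h$ is a hole with $s_1,\dots,s_m$ among its parameters. A reduct of $\block_S[u]$ consists of what is left of the frames, around $W\cdot h'$ or $b\,h'\,W$ respectively. Here $h'$ is a hole, and $W$ is a tree of products with leaves of the form $z\,\ce$ or $c_j$.

If $k$ signals of $S$ are on in $h'$, then $W$ has at least $2^k$ leaves $z\,\ce$. If $k=m$, no frame is left.
\end{lemma}

\begin{proof}
The $j$-th frame is intact, or has become $(\lambda s_j.\dots)\,I$, or is gone. The signal $s_j$ is on exactly in the last case. Let $J$ be the set of indices of the frames that are not intact. Define $W_j=(z\,\ce)\cdot U_1\cdots U_{j-1}$, where $U_i=W_i$ if $i\in J$, and $U_i=c_i$ otherwise. The definition in an intact frame $j$ is $W_j$, and $W=W_{m+1}$.

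This description holds initially, and it is preserved by reduction. Indeed, the trees $W_j$ are normal, so the only redexes are those of the frames. By induction on $j$, the tree $W_j$ has $2^{|J\cap\{1,\dots,j-1\}|}$ leaves $z\,\ce$. Finally, $|J|\ge k$. \qed
\end{proof}

\paragraph{Guards.} Let $u$ be a normal term of type $\tau$, and let $S=s_1,\dots,s_m$ be signals of type $\tau\to\tau$. We set $S\guard u=s_1(s_2(\cdots(s_m\,u)))$. If all these signals are on, the guard disappears in $m$ steps. If one of them is off, reduction can only remove some of those that are on, and no reduct is an abstraction.

\paragraph{Splitting a pair.} Consider the terms
\[\tru=\lambda x.\lambda y.x,\quad\fls=\lambda x.\lambda y.y,\quad\both=\lambda x.\lambda y.x\cdot y,\quad\Delta=\lambda p.\lambda b.b\,(p\,\tru)\,(p\,\fls).\]
The first three have type $o\to o\to o$. The term $\Delta$ has type $\pi\to\pi$, where $\pi=(o\to o\to o)\to o$ is the type of pairs. We have
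\begin{equation}
\label{eq:delta}
\Delta\,u\,\tru\tob^4u\,\tru,\qquad\Delta\,u\,\fls\tob^4u\,\fls,\qquad\Delta\,u\,\both\tob^4(u\,\tru)\cdot(u\,\fls).
\end{equation}
So $\Delta$ does not change the value of a pair. It does, however, make a copy of the pair in which the second component is garbage.

\paragraph{Gadgets.} We give each input one signal, and each gate $K$ signals. An atom or a set of atoms also denotes the list of all its signals. The signals of the goal have type $(o\to o)\to(o\to o)$. Those of the other atoms have type $(\pi\to\pi)\to(\pi\to\pi)$. For a group $G$, and for a gate $A$ with rule bodies $B_1,\dots,B_r$, define:
\[
\begin{array}{r@{\quad}c@{\quad}l}
\mathsf{Fork}&=&(\lambda f.(f\,I)\cdot(f\,I))\,(\lambda z.\Box)\\[4pt]
\mathsf{Group}_G&=&\block_G[\,d\cdot\Box\,]\\[4pt]
\mathsf{Gate}_A&=&(B_1\guard\Delta)\,\bigl((B_2\guard\Delta)\,(\cdots((B_r\guard\Delta)\,P_A))\bigr)\,\both\\[4pt]
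\text{where}\quad P_A&=&\lambda b.\block_A[\,b\,\Box\,d\,].
\end{array}
\]
The signals of $A$ can always be turned on, but this makes $d$ exponential. That is harmless if some rule of $A$ applies. One can then contract the corresponding $\Delta$, and work in the copy where $d$ is garbage.

\paragraph{The whole term.} A \emph{level} is the list made of $\mathsf{Fork}$, the gadgets of all the groups, and the gadgets of all the gates in their order. Let $C_1,\dots,C_M$ be the concatenation of $K$ levels. Each level has its own copies of $z$ and of the other signals. The parameters of the hole of $C_j$ are all the signals bound by $C_1,\dots,C_j$. Let $S_{\mathsf{goal}}$ list the signals of the goals of all levels, and set
\[R_{M+1}=\core=((S_{\mathsf{goal}}\guard I)\,\ca)\cdot\ce,\qquad R_j=C_j[R_{j+1}]\quad(1\le j\le M).\]
Then $R_1$ is a closed program without holes. It can be built in time polynomial in $K$ and in the size of the Horn system.

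\begin{proposition}[Gadget properties]
\label{prop:gadgets}
Let $D$ be a reduct of an instance of a gadget $C$, and let $h$ be an occurrence of a hole in $D$.
\begin{enumerate}
\item \emph{Fork}: for $C=\mathsf{Fork}$, the normal form of $\cl C$ has two holes. If $z$ is on in $h$, then $\mu_D(h)=1$.
\item \emph{Uniqueness}: for every other gadget, the normal form of $\cl C$ has exactly one hole. Hence $\mu_D(h)\le1$.
\item \emph{Overload}: let $C=\mathsf{Group}_G$. If $z$ is off and at least $K$ signals of $G$ are on in $h$, then $\wid(D)\ge2^K$.
\item \emph{Forgery}: let $C=\mathsf{Gate}_A$. If $z$ is off, every $B_i$ has a signal that is off, and all signals of $A$ are on in $h$, then $\wid(D)\ge2^K$.
\end{enumerate}
\end{proposition}

\begin{proof}
\begin{enumerate}
\item The first step is forced, and gives a product of two copies of $(\lambda z.\Box)\,I$. Only then can $z$ be turned on, and from then on no hole is copied or erased.
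\item After $z$ is replaced by $I$, a group gadget normalizes to $W\cdot\Box$, where $W$ is a tree of constants. By \eqref{eq:delta}, a gate gadget whose free signals are all on reduces to $(\cl{P_A}\,\tru)\cdot(\cl{P_A}\,\fls)$, and then to $\Box\cdot W$.
\item By Lemma~\ref{l:inline}, $D$ consists of frames around $W\cdot h$, and $W$ has at least $2^K$ leaves $z\,\ce$. Contracting the remaining frames does not erase $W$. So these occurrences of $\ce$ have positive multiplicity.
\item No reduct of a guard is an abstraction. Every step therefore takes place inside a guard or inside $P_A$, and
\[D=H_1\,(H_2\,(\cdots(H_r\,P')))\,\both,\]
where $H_i$ is a reduct of the $i$-th guard and $P'$ is a reduct of the instance of $P_A$. By Lemma~\ref{l:inline}, $P'=\lambda b.b\,h\,W$, and $W$ has at least $2^K$ leaves $z\,\ce$. In $\cl D$ every guard reduces to $\Delta$. By \eqref{eq:delta}, $\cl D$ then reduces to $\cl h\cdot\cl W$, where $\cl W$ is a descendant of the displayed $W$. So its occurrences of $\ce$ have positive multiplicity. \qed
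\end{enumerate}
\end{proof}

\section{Shortest Reductions, Approximately}
\label{sect:gap}

We now bound the cost of $R_1$ from both sides.

\begin{proposition}[Long reductions]
\label{prop:long}
If every winning set has load greater than $K$, then $\opt(R_1)\ge2^K$.
\end{proposition}

\begin{proof}
The only occurrence of $\ca$ in $R_1$ is pending. By Propositions~\ref{prop:fact}.2 and \ref{prop:gadgets}.1--2, the normal form of $R_1$ has $2^K$ occurrences of $\ca$. In view of the two points of Proposition~\ref{prop:count}, it suffices to prove the following claim.
\begin{quote}
Let $t$ be a reduct of $R_1$ with $\wid(t)<2^K$, and let $\omega$ be a ready occurrence of $\ca$ in $t$ with $\mu_t(\omega)>0$. Then $\mu_t(\omega)=1$.
\end{quote}

\emph{Descending to $\omega$.} We define reducts $t_j$ of instances of $R_j$, all containing $\omega$, starting from $t_1=t$. By hole factorization, $t_j$ is a filling of a reduct $D_j$ of an instance of $C_j$. Gadgets do not contain $\ca$. So $\omega$ lies in the term filling some hole $h_j$ of $D_j$, and we take that term as $t_{j+1}$. A signal bound by $C_j$ is either on or off in $h_j$, and it keeps that status in all later instances. Thus the descent gives every signal one status.

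The term $t_{M+1}$ is a reduct of an instance of $\core$. It contains the parent node of $\omega$, and $\omega$ has multiplicity $1$ in it. Since $\omega$ is ready, the guard has become an abstraction. Hence \emph{the goal signals of all levels are on}. By Proposition~\ref{prop:fact}.2,
\[\mu_t(\omega)=\prod_{j=1}^M\mu_{D_j}(h_j).\]
All the factors are positive. By Proposition~\ref{prop:fact}.3, $\wid(D_j)\le\wid(t)<2^K$ for every $j$.

\emph{Every $z$ is on.} Suppose that $z$ is off at some level. Say that an atom is on if all its signals at that level are on, and let $Y$ be the set of inputs that are on. By \emph{overload}, $Y$ has load less than $K$, so it is not winning. The goal is then on but not derivable from $Y$.

Let $A$ be the first gate that is on but not derivable. The body of each rule of $A$ contains a non-derivable atom. That atom is an input outside $Y$, or a gate preceding $A$. In both cases it is not on, so one of its signals is off. By \emph{forgery}, the corresponding $D_j$ has width at least $2^K$, a contradiction.

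So $z$ is on at every level. By \emph{fork} and \emph{uniqueness}, every factor $\mu_{D_j}(h_j)$ is $1$. \qed
\end{proof}

\begin{proposition}[Short reductions]
\label{prop:short}
If some winning set has load $1$, then $R_1$ reduces to a constant in $O(|R_1|)$ steps of $\tobd$.
\end{proposition}

\begin{proof}
Fix such a set $Y$. Let $R'_j$ be the instance of $R_j$ in which the signals of the derivable atoms are on, and all other signals, including the signals $z$, are off. Say that a program $t$ has \emph{cost} $(p,q)$ if there is a program $u$ such that $t$ reduces to $u$ in at most $p$ steps, and $\cl u$ reduces to a constant in at most $q$ steps.

The program $R'_{M+1}$ has cost $(O(|\core|),0)$, because all goal signals are on. Suppose that $R'_{j+1}$ has cost $(p,q)$, witnessed by $u$. We show that $R'_j$ has cost $(p+2q+4,\,0)$ if $C_j$ is a fork, and cost $(p+O(|C_j|),\,q+O(|C_j|))$ otherwise. The statement follows by summation.

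We use the following \emph{cleaning} of a block with $m$ frames, in which $z$ is on and at most one frame has been contracted. Take the remaining frames from the outside in. Each definition is, at its turn, a tree with $O(m)$ leaves, all of them constants or $I\,\ce$. Reduce it to a constant, and then contract the two redexes of its frame. Finally, reduce $d$ to a constant if it is present. This takes $O(m^2)$ steps, which is linear in the size of the frames.

\begin{itemize}
\item \emph{Fork.} The only signals of earlier levels that occur in $R_{j+1}$ are goal signals. So $z$ is the only free signal of $R'_{j+1}$. Reduce $R'_{j+1}$ to $u$ under $\lambda z$. Three steps give $\cl u\cdot\cl u$, and $2q+1$ more give a constant.

\item \emph{Group.} Contract the frame of the input chosen by $Y$, if there is one. Then reduce $R'_{j+1}$ to $u$. Once the free signals are on, cleaning and one $\delta$-step give $\cl u$.

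\item \emph{Non-derivable gate.} Reduce $R'_{j+1}$ to $u$ in place, turning $P_A$ into a term $P'$. Once the free signals are on, remove the guards and use \eqref{eq:delta} to reach $(\cl{P'}\,\tru)\cdot(\cl{P'}\,\fls)$. In each factor, three steps perform the selection inside the block, which keeps $u$ on the left and $d$ on the right. Cleaning both blocks gives $\cl u\cdot\kappa$ for a constant $\kappa$.

\item \emph{Derivable gate.} Let $B_i$ be a body whose atoms are all derivable. Remove its guard and contract its $\Delta$. This produces $\lambda b.b\,(X\,\tru)\,(X\,\fls)$, where $X$ consists of the guarded terms of the later rules around $P_A$. In the first copy of $P_A$ contract all $K$ frames, and then reduce $R'_{j+1}$ to $u$. That copy becomes $P_1=\lambda b.b\,u\,W$. Leave the second copy, $P_2$, untouched.

Once the free signals are on, remove the other guards. Reducing from the outside as in \eqref{eq:delta}, we reach $(\cl{P_1}\,\tru)\cdot(\cl{P_2}\,\fls)$ in $O(r)$ steps. The first factor reduces to $\cl u$ in three steps, erasing the large tree $W$. In the second factor, three steps erase the unevaluated copy of $R_{j+1}$, and cleaning gives a constant. \qed
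\end{itemize}
\end{proof}

\begin{theorem}[Exponential gap]
\label{thm:gap}
There are constants $c,\varepsilon>0$ and a polynomial-time algorithm that maps every CNF formula $\varphi$ to a closed pure term $t$, with $|t|\ge|\varphi|$, such that:
\begin{enumerate}
\item if $\varphi$ is satisfiable, then $\opt(t)\le c\,|t|$;
\item if $\varphi$ is unsatisfiable, then $\opt(t)\ge2^{|t|^\varepsilon}$.
\end{enumerate}
One may require that $t$ is simply typable. Alternatively, one may require that $t$ is strongly normalizing with normal form $I$, and that the bound in Point 2 holds for every sequence from $t$ to an abstraction.
\end{theorem}

\begin{proof}
Build $R_1$ from the Horn system and the number $K$ of Proposition~\ref{prop:horn}. Take $t=R_1^\circ$ for the first version, and $t=\tr{R_1}$ for the second. In both cases $K\le|R_1|\le|t|\le K^{1/\varepsilon}$ for a constant $\varepsilon>0$.

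If $\varphi$ is satisfiable, Propositions~\ref{prop:short} and \ref{prop:collapse} give $\opt(R_1^\circ)\le\opt(\tr{R_1})=O(|R_1|)$. If it is not, Proposition~\ref{prop:long} gives $\opt(R_1^\circ)=\opt(R_1)\ge2^K$. Proposition~\ref{prop:collapse} transfers this bound to the sequences from $\tr{R_1}$ to an abstraction, and gives the remaining properties of $\tr{R_1}$. \qed
\end{proof}

\section{Tractable Strategies, Approximately}
\label{sect:tractable}

An \emph{evaluation} $E$ assigns to every closed pure term $t$ a $\beta$-sequence from $t$ that is infinite or ends in an abstraction. We write $\len_E(t)$ for its length. Closed normal forms, head normal forms, and weak head normal forms are all abstractions. So the definition covers strong, head, and weak strategies, with or without memory.

\begin{definition}[Tractable evaluation]
An evaluation $E$ is \emph{tractable} if $\len_E(t)\le k$ can be decided in time polynomial in $|t|+k$.
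\end{definition}
Any implementation that simulates a strategy step by step with polynomial overhead makes it tractable: run the implementation and count the $\beta$-steps. It may use any form of sharing. For instance, leftmost-outermost reduction is tractable \cite{AD}.

To show that $\cP\ne\cNP$ is the right assumption, we need short certificates for short reductions, although their intermediate terms may be huge. A \emph{partial term} is a term with an additional leaf $\bot$. Its size counts only the other nodes. We write $P\le Q$ if $P$ results from replacing some subterms of $Q$ by $\bot$.

\begin{lemma}[Small certificates]
\label{l:cert}
Let $Q$ be a partial term. A term $t$ reduces in at most $k$ steps to some $t'\ge Q$ if and only if there are partial terms $P_0,\dots,P_k$, of size at most $|Q|+3k$, such that $P_0\le t$, $P_k=Q$, and each $P_i$ with $i<k$ reduces in at most one step to some $P'_i\ge P_{i+1}$.
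\end{lemma}

\begin{proof}
A step of a partial term can be performed in every term above it, and the results are again related by $\le$. This gives one direction. For the other, let $t\tob t'\ge Q$. It suffices to find $P\le t$, of size at most $|Q|+3$, that reduces in at most one step to a partial term above $Q$.

Let $(\lambda x.u)\,v$ be the contracted redex. If its position is not that of a non-$\bot$ node of $Q$, take $P=Q$. Otherwise, let $Q_0\le u\isub xv$ be the subterm of $Q$ at that position. Let $U\le u$ keep the nodes of $u$ whose positions are those of non-$\bot$ nodes of $Q_0$. Say that $j$ of them are occurrences of $x$. At these $j$ positions $Q_0$ has non-empty prefixes of $v$, of total size $m$. Let $V\le v$ be their union, with $V=\bot$ if $j=0$.

We have $|U|=|Q_0|-m+j$. The prefixes share their root, so $|V|\le m-j+1$. Let $P$ be $Q$ with $Q_0$ replaced by $(\lambda x.U)\,V$. Then $P\le t$, $|P|\le|Q|+3$, and $U\isub xV\ge Q_0$. \qed
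\end{proof}

With Theorem~\ref{thm:gap}, the lemma shows that it is NP-complete to decide, given $t$, $u$, and $k$ in unary, whether $t$ reduces to $u$ in at most $k$ steps.

\begin{theorem}[Tractable optimality]
\label{thm:tractable}
The following are equivalent.
\begin{enumerate}
\item $\cP=\cNP$.
\item Some algorithm finds, for every term $t$ with a normal form $u$, the redex positions of a shortest sequence from $t$ to $u$, in time polynomial in $|t|+|u|+\opt(t)$.
\item Some tractable evaluation takes every closed term to an abstraction in the least possible number of steps, whenever an abstraction is reachable.
\item For some tractable evaluation $E$ and some polynomial $p$, we have $\len_E(t)\le p(|t|+\opt(t))$ for all closed strongly normalizing terms $t$ with normal form $I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume Point 1. Then the certificates of Lemma~\ref{l:cert} can be found in polynomial time. For Point 2, increase $k$ until there is a certificate for reaching a normal term of size at most $k$ in at most $k$ steps. That term is $u$. Then find the least number of steps for which $u$ has a certificate, and read off the redex positions. For Point 3, let $E$ pick a shortest sequence to an abstraction if there is one, and an infinite sequence otherwise. The lemma, with $Q=\lambda x.\bot$, shows that $E$ is tractable.

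Point 3 implies Point 4. For the remaining implications, map $\varphi$ to $t$ by the second version of Theorem~\ref{thm:gap}. Given Point 4, with $p$ monotone, test whether $\len_E(t)\le p((c+1)|t|)$. The test succeeds if $\varphi$ is satisfiable, and fails if $\varphi$ is unsatisfiable and large enough. Given Point 2, run the algorithm for the time that it is allowed when $\opt(t)\le c|t|$. Accept if it returns a sequence of at most $c|t|$ steps. In both cases we decide satisfiability in polynomial time. \qed
\end{proof}

Under a stronger assumption, which follows from the exponential time hypothesis, the loss is exponential.

\begin{corollary}
Assume that, for some $\eta>0$, satisfiability of formulas of size $n$ cannot be decided in time $2^{O(n^\eta)}$. Then there is $\varepsilon'>0$ such that, for every tractable evaluation $E$, infinitely many closed terms $t$ satisfy $\opt(t)\le c|t|$ and $\len_E(t)>2^{|t|^{\varepsilon'}}$.
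\end{corollary}

\begin{proof}
Take $0<\varepsilon'<\varepsilon\min\{1,\eta\}$. If only finitely many such terms existed, the test $\len_E(t)\le2^{|t|^{\varepsilon'}}$ would decide all large formulas correctly. Since $|t|\le n^{1/\varepsilon}$, it would take time $2^{O(n^\eta)}$. \qed
\end{proof}

\section{Computable Strategies, Approximately}
\label{sect:computable}

We now drop the time bound. A \emph{one-step strategy} is a function $S$ on closed non-normal pure terms such that $t\tob S(t)$. Let $\len_S(t)$ be the number of steps in which it normalizes $t$. The negative half of the next theorem refines the classic argument by recursively inseparable sets \cite{BBKV,Bar}.

\begin{theorem}[Computable optimality]
\label{thm:computable}
Let $\alpha\colon\mathbb N\to\mathbb N\setminus\{0\}$ be computable and non-decreasing. There is a computable one-step strategy $S$ such that
\[\len_S(t)\le\alpha(\opt(t))\cdot\opt(t)\]
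for every closed term $t$ having a normal form, if and only if $\alpha$ is unbounded.
\end{theorem}

\begin{proof}
\emph{Unbounded factors.} We first show that if $u$ has a normal form and $u\tob u'$ is the leftmost-outermost step, then
\begin{equation}
\label{eq:lo}
1+\opt(u')\le|u|\cdot\opt(u).
\end{equation}
The leftmost-outermost redex $(\lambda x.r)\,r'$ of $u$ stays at its position, and stays leftmost-outermost, until it is contracted. So a shortest normalization of $u$ performs some steps in $r$, in $r'$, and at disjoint positions, and then contracts it. From $u'$ we reach the same term by replaying the steps of $r'$ in each of its fewer than $|u|$ copies, and then the other steps. This proves \eqref{eq:lo}.

Let $H(m)$ be the product of the sizes of all closed terms of size at most $m$. Let $n_m$ be the least $n$ such that $\alpha(n)\ge H(m)$. On a term $u$ of size $m$, the strategy tests by exhaustive search whether $\opt(u)\le H(m)\,n_m$. If so, it takes the first step of a shortest normalization. If not, it takes the leftmost-outermost step, and we call that step \emph{blind}.

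Let $t=t_0\tob t_1\tob\cdots$ follow the strategy, where $t$ has a normal form. No term repeats. Otherwise the sequence would be periodic, and its period would contain a blind step, since the other steps decrease $\opt$. But a term with a normal form has no sequence with infinitely many leftmost-outermost steps \cite[Thm.~13.2.6]{Bar}.

The quantity $i+\opt(t_i)$ is unchanged by non-blind steps. By \eqref{eq:lo}, a blind step from $t_i$ multiplies it by at most $|t_i|$. Consider the first $k$ steps. If none is blind, then $k\le\opt(t)$. Otherwise, let $m$ be the largest size of the source $t_j$ of a blind step among them. As no term repeats, $i+\opt(t_i)\le H(m)\,\opt(t)$ for all $i\le k$. In particular,
\[H(m)\,n_m<\opt(t_j)\le H(m)\,\opt(t).\]
Hence $\opt(t)>n_m$, and $\alpha(\opt(t))\ge H(m)$. It follows that $k\le\alpha(\opt(t))\cdot\opt(t)$.

\medskip\emph{Bounded factors.} Suppose that $\len_S\le a\cdot\opt$ for an integer $a\ge1$, and put $k=12a+1$. Let $X$ and $Y$ be disjoint, recursively enumerable, recursively inseparable sets. By $\lambda$-definability, we can compute from $n$ a closed term that reduces to $\tru$ if $n\in X$, and to $\fls$ if $n\in Y$. Replace each of its applications $u\,u'$ by $y\,u\,u'$, and abstract over $y$. This gives a closed \emph{normal} term $N$ such that $N\,I$ has the same property. Define
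\[
\begin{array}{rcl}
Z&=&\lambda z.\bigl(\lambda x.\lambda w.\lambda b.\,b\,(g\,x\cdots x)\,(g\,(w\,I))\bigr)\,(g\,(z\,I))\,N,\\[3pt]
t_n&=&\lambda g.\bigl(\lambda f.\lambda v.\,v\,I\,(f\,N\,\tru)\,(g\,(f\,N\,\fls)\cdots(f\,N\,\fls))\bigr)\,Z\,N,
\end{array}
\]
with $k$ arguments in each of the two lists. The term $t_n$ has exactly two redexes, the \emph{outer} one for $f$ and the \emph{inner} one for $x$. Let $n\in X\cup Y$, put $m=\opt(N\,I)$, and assume that $m\ge k$.

If $n\in X$, start with the outer redex, evaluate the test $N\,I$, instantiate $z$, and evaluate $g\,(N\,I)$ before copying it. This normalizes $t_n$ in $2m+10$ steps. If $n\in Y$, normalize $Z$ before copying it. This normalizes $t_n$ in $2m+4k+6$ steps. In both cases $\opt(t_n)\le12m$.

Every normalization of $t_n$ first reduces $Z$ to some $Z'$ and then contracts the outer redex. It reaches $\lambda g.(\lambda v.v\,I\,P\,Q)\,N$, where $P=Z'N\,\tru$ and $Q=g\,(Z'N\,\fls)\cdots(Z'N\,\fls)$. The terms $P$ and $Q$ have only $g$ free. They never reduce to abstractions, since their normal forms have head $g$. As in Proposition~\ref{prop:fact}, the remaining steps therefore split into steps of the context and steps inside copies of $P$ and $Q$. They must normalize a copy of $P$ if $n\in X$, and a copy of $Q$ if $n\in Y$.
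\begin{itemize}
\item \emph{$n\in X$ and the first step is inner.} Then $Z'$ has $k$ disjoint copies of $g\,(z\,I)$. In $P$ each of them becomes $g\,(N\,I)$, and $\tru$ keeps them all. So $\opt(P)\ge km$.
\item \emph{$n\in Y$ and the first step is outer.} Then $Z'=Z$. In each of the $k$ arguments in $Q$, the subterm $g\,(w\,I)$ becomes $g\,(N\,I)$, and $\fls$ keeps it. So $\opt(Q)\ge km$.
\end{itemize}
Since $km>12am$, the strategy must choose the outer redex if $n\in X$, and the inner one if $n\in Y$. We can now separate $X$ from $Y$. Given $n$, search for a normalization of $N\,I$ with fewer than $k$ steps. If there is one, answer according to its result. Otherwise, answer according to $S(t_n)$. Thus $S$ is not computable. \qed
\end{proof}

\section{Conclusions}

The absence of an optimal strategy for the $\lambda$-calculus is usually attributed to undecidability. That obstacle costs only an arbitrarily slowly growing factor. The large obstacle is computational complexity, and it is present even when termination is guaranteed and the result is known to be $I$. Unless $\cP=\cNP$, a strategy may have polynomial overhead, or be polynomially close to the shortest reduction, but not both.

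\paragraph{Range of application.} Our lower bounds concern the choice of $\beta$-steps on terms. They do not bound the time needed to compute normal forms by other means, nor the number of steps of a graph reducer, which may contract many copies of a redex at once. Tractability refers to total time, so it does not cover strategies that spend, at each step, polynomial time in the size of an exponentially large term. Finally, our gates rely on erasure. We do not know whether the exponential gap also holds in the $\lambda I$-calculus.

\begin{thebibliography}{99}
\bibitem{Acc} Accattoli, B.: (In)efficiency and reasonable cost models. Electr. Notes Theor. Comput. Sci. 338 (2018)
\bibitem{ACS} Accattoli, B., Condoluci, A., Sacerdoti Coen, C.: Strong call-by-value is reasonable, implosively. In: LICS (2021)
\bibitem{AD} Accattoli, B., Dal Lago, U.: (Leftmost-outermost) beta reduction is invariant, indeed. Log. Methods Comput. Sci. 12(1) (2016)
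\bibitem{AFG} Accattoli, B., Faggian, C., Guerrieri, G.: Factorization and normalization, essentially. In: APLAS (2019)
\bibitem{ABMP} Alekhnovich, M., Buss, S., Moran, S., Pitassi, T.: Minimum propositional proof length is NP-hard to linearly approximate. J. Symb. Log. 66(1) (2001)
\bibitem{AR} Alekhnovich, M., Razborov, A.: Resolution is not automatizable unless W[P] is tractable. SIAM J. Comput. 38(4) (2008)
\bibitem{AM} Asperti, A., Mairson, H.: Parallel beta reduction is not elementary recursive. Inf. Comput. 170(1) (2001)
\bibitem{AtM} Atserias, A., M\"uller, M.: Automating resolution is NP-hard. J. ACM 67(5) (2020)
\bibitem{Bar} Barendregt, H.: The Lambda Calculus: Its Syntax and Semantics. Revised edition, North-Holland (1984)
\bibitem{BBKV} Barendregt, H., Bergstra, J., Klop, J.W., Volken, H.: Degrees, reductions and representability in the lambda calculus. Preprint 22, University of Utrecht (1976)
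\bibitem{BCD} Biernacka, M., Charatonik, W., Drab, T.: Strong call by value is reasonable for time. arXiv:2102.05985 (2021)
\bibitem{DV} Dal Lago, U., Vanoni, G.: On randomised strategies in the $\lambda$-calculus. arXiv:1805.03934 (2018)
\bibitem{DS} Dinur, I., Safra, S.: On the hardness of approximating label-cover. Inf. Process. Lett. 89(5) (2004)
\bibitem{GLRZ} Guruswami, V., Lin, B., Ren, X., Zheng, X.: On the approximability of parameterized minimum monotone satisfying assignment. arXiv:2607.06852 (2026)
\bibitem{JR} Joy, M., Rayward-Smith, V.: NP-completeness of a combinator optimization problem. Notre Dame J. Formal Log. 36(2) (1995)
\bibitem{Lam} Lamping, J.: An algorithm for optimal lambda calculus reduction. In: POPL (1990)
\bibitem{Levy} L\'evy, J.-J.: Optimal reductions in the lambda-calculus. In: To H.B. Curry: Essays on Combinatory Logic, Lambda Calculus and Formalism. Academic Press (1980)
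\bibitem{Sor} S{\o}rensen, M.H.: A note on shortest developments. Log. Methods Comput. Sci. 3(4) (2007)
\end{thebibliography}

\end{document}
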